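\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\G{\mathbb{G}}
\newcommand\K{\mathbb{K}}
\newcommand\B{\mathscr{B}}
\newcommand\Ss{\mathscr{S}}
\newcommand\M{\mathcal{M}}
\newcommand\OB{\mathcal{O}_B}
\newcommand\oo{\mathfrak{o}}
\newcommand\OO{\mathfrak{O}}
\newcommand\p{\mathfrak{p}}
\newcommand\f{\mathfrak{f}}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\hv{\hat{\varpi}}
\newcommand\bn{\mathbf{n}}
\newcommand\bbn{\bar{\mathbf{n}}}
\newcommand\bfm{\mathbf{m}}
\newcommand\1{\mathbf{1}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\GSp{\mathrm{GSp}}
\newcommand\PGSp{\mathrm{PGSp}}
\newcommand\Sp{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
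\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ch}{Ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the newform theorem for Saito-Kurokawa lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okazaki showed that the Bessel model of a local Saito-Kurokawa representation of $\PGSp_4$ has a unique newform, whose level is the conductor.
We reprove this by one argument which covers split and nonsplit unramified Bessel models, both members of the packet, and every residual characteristic.
The newform is the $\theta$-lift of the characteristic function of a lattice, and its zeta integral is a product of two Godement-Jacquet integrals.
One case of the printed formula for this zeta integral is corrected.
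\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

By Casselman \cite{C}, a generic representation of $\GL_2$ over a $p$-adic field has a distinguished line, which appears at the level given by the conductor and computes the $L$-factor.
The paramodular theory of Roberts and Schmidt \cite{R-S} does the same for generic representations of $\PGSp_4$, but some local components of Saito-Kurokawa lifts have no paramodular vector.
Okazaki \cite{O} reached these by working in Bessel models, with a nonsplit analogue of the paramodular groups.
His proof takes the split case from \cite{R-S}.
In the nonsplit case it passes through three auxiliary families of compact groups, computes Hecke operators for each, and compares the results, type by type, with known $L$- and $\gamma$-factors of $\GSp_4$.
The recent work \cite{A} treats ordinary paramodular newvectors of Saito-Kurokawa type in higher rank; for the nonsplit groups we know of no proof other than Okazaki's.
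The purpose of this article is to give a direct one.

We state the result.
Let $F$ be a finite extension of $\mathbb{Q}_p$ with residue field of order $q$, and put $X = q^{-s+1/2}$.
Let $\tau$ be an infinite-dimensional irreducible admissible representation of $\PGL_2(F)$.
Let $\pi$ be a member of its Saito-Kurokawa packet, so that $\pi$ is $SK(\tau)$ or, for discrete $\tau$, possibly $SK(\tau^{JL})$.
For $\psi$ of conductor zero, the Langlands parameter $\phi_\pi$ has $\ep$-factor
\begin{align*}
\ep(s,\phi_\pi,\psi) = E_\pi X^{N_\pi}.
\end{align*}
Let $E$ be $F \oplus F$ (the split case, $\f = 1$) or the unramified quadratic extension of $F$ (the nonsplit case, $\f = 2$).
Let $\B(\pi)$ be the special Bessel model of $\pi$ attached to $E$.
For a nonnegative multiple $n$ of $\f$, let $\B_n \subset \B(\pi)$ be the subspace fixed by the split or nonsplit paramodular group $K_n$, whose definition is recalled in sect.~\ref{sec:PG}.
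The minimal level $M_\pi$ is the least $m$ with $\B_{\f m} \neq \{0\}$.
Put
\begin{align*}
Z(s,\beta) = \int_{F^\times} \beta(\begin{bmatrix} u1_2 & \\ & 1_2 \end{bmatrix}) |u|^{s-3/2} d^\times u, \qquad \beta \in \B(\pi).
\end{align*}

\begin{thm}\label{thm:main}
Assume that $\B(\pi) \neq \{0\}$. Then $\f$ divides $N_\pi$, and
\begin{align*}
M_\pi = N_\pi/\f, \qquad \dim \B_{N_\pi} = 1.
\end{align*}
A nonzero $\beta \in \B_{N_\pi}$ satisfies $\beta(1) \neq 0$ and
\begin{align}
Z(s,\beta) = \beta(1) \frac{L(s,\phi_\pi)}{\zeta_E(s+1/2)}. \label{eq:main}
\end{align}
\end{thm}

Written out, the quotient in (\ref{eq:main}) is
\begin{align*}
L(s,\tau) \times
\begin{cases}
(1-q^{-1}X)/(1-X) & \mbox{in the split case (where $\pi = SK(\tau)$)}, \\
(1+q^{-1}X)/(1-X) & \mbox{in the nonsplit case with $\pi = SK(\tau)$}, \\
1+q^{-1}X & \mbox{in the nonsplit case with $\pi = SK(\tau^{JL})$}.
\end{cases}
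\end{align*}
This is Theorem 1 of \cite{O}, without its hypothesis $p \neq 2$, and with one correction.
In the nonsplit case with $\tau$ ramified, the value printed there is $L(s,\tau)/(1-X)$.
That is the zeta integral of the auxiliary `strict newform' of $SK(\tau)$ in sect.~5.1 of \cite{O}, which is fixed by a different group.
For $\B_{N_\pi}$ itself, what \cite{O} announces just after the theorem and concludes in its sect.~5.3 is the identity $Z(s,\beta^{new},\vp_{M_\pi}) = L(s,\phi_\pi)$ for Piatetski-Shapiro's integral.
By (\ref{eq:iwasawa}) below, that identity is equivalent to (\ref{eq:main}).
In the other cases the printed formula agrees with ours.

The proof has three steps.
\begin{enumerate}[i)]
\item A form of positive level which vanishes at the identity comes from a lower level.
This reduces to Hensel's lemma for one quadratic equation, and gives uniqueness.
\item The $\theta$-integral writes every $Z(s,\beta)$ in terms of Godement-Jacquet integrals on a quaternion algebra.
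One lattice gives a form of level $N_\pi$ satisfying (\ref{eq:main}).
\item Raising the level multiplies $Z(s,\beta)$ by a palindromic polynomial.
A form of level below $N_\pi$ would therefore give a nonconstant palindromic factor of $\zeta_E(s+1/2)^{-1}$, and there is none.
\end{enumerate}
No result of \cite{O} or \cite{R-S} is used.
Nor do we need Hecke eigenvalues, unitarity, the classification of representations of $\GSp_4$, or Piatetski-Shapiro's local factors $L(s,\pi)$ and $\ep(s,\pi,\psi)$.
Instead, these factors come out at the end.

\begin{Cor}\label{cor:Lep}
For the Bessel models of Theorem \ref{thm:main}, the newform has Atkin-Lehner eigenvalue $E_\pi$, and
\begin{align*}
L(s,\pi) = L(s,\phi_\pi), \qquad \ep(s,\pi,\psi) = \ep(s,\phi_\pi,\psi).
\end{align*}
\end{Cor}

\noindent
This is Theorem 2 of \cite{O} for these models.
Ramified $E$, which \cite{O} also studies but excludes from its Theorem 1, is not treated here.

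Several ideas are borrowed.
Step i) is a Bessel version of the $\eta$-principle of \cite{R-S}.
The level raising operators are those of \cite{R-S} and \cite{O}, and reading levels from symmetric zeta polynomials is a method used in both, going back to \cite{JPSS}.
The $\theta$-integral for Bessel functions, and its use to factor zeta integrals, are due to Piatetski-Shapiro and Soudry \cite{PS-S}.
Lemma \ref{lem:theta} is the computation of Bessel functionals on $\theta$-lifts found in \cite{P-TB} and \cite{R-S2}.
For explicit Schwartz functions in related liftings, see \cite{H-N} and \cite{JL-R}.
The vector in Proposition \ref{prop:GL2} is the test vector of Gross and Prasad \cite{Gr}, \cite{G-P}; compare \cite{H} for newforms in Godement-Jacquet integrals.

Sect.~\ref{sec:prep} fixes coordinates and collects what we need on $\theta$-lifts and quaternion algebras.
Step i) occupies sect.~\ref{sec:PG}, and steps ii) and iii) sect.~\ref{sec:NF}.
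The corollary is deduced in sect.~\ref{sec:Lep}.

\medskip
{\bf Notation:}
\begin{itemize}
\item $\oo$ is the ring of integers of $F$, $\p = \varpi\oo$ is its prime ideal, and $\psi(\oo) = \{1\} \neq \psi(\p^{-1})$.
\item $\OO$ is the maximal order of $E$, and $t \mapsto \bar{t}$, $\tr$, $\Nm$ are the conjugation, trace and norm of $E/F$.
Since $E$ is unramified, $\OO$ is self-dual for $\tr(tt')$ and $\Nm \OO^\times = \oo^\times$.
Put $\varrho = (\varpi,1)$ in the split case and $\varrho = \varpi$ in the nonsplit case, so that $\Nm\varrho = \varpi^\f$.
\item $\oo^\times$ and $\OO^\times$ have volume one, $\zeta(s) = (1-q^{-s})^{-1}$, and $\zeta_E(s) = \int_{\OO \cap E^\times} |\Nm t|^s d^\times t$.
Thus $\zeta_E(s+1/2)^{-1}$ is $(1-q^{-1}X)^2$ or $1-q^{-2}X^2$, and its roots lie in $\{\pm q\}$.
\item $\Ss$ denotes a Schwartz space and $\Ch$ a characteristic function.
Zeta integrals are expanded as Laurent series in $X$, and identified with the rational functions they represent.
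\end{itemize}

\section{Preparations}\label{sec:prep}

\subsection{Bessel vectors}\label{subsec:Bv}
Write $\iota$ for the conjugation of $E$, viewed as an $F$-linear map.
Then $\End_F(E) = E \oplus E\iota$.
The transpose with respect to $\tr(tt')$ is ${}^t(a+b\iota) = a + \bar{b}\iota$, so the symmetric elements form $E \oplus F\iota$.
We realize $G = \GSp_4(F)$, with similitude factor $\mu$, on the columns $E^2$ with the form $\tr(w_1w_2' - w_2w_1')$.
Its elements are $2 \times 2$ matrices over $\End_F(E)$.
For $y \in E \oplus F\iota$, $a \in \End_F(E)^\times$ and $u \in F^\times$, put
\begin{align*}
\bn(y) = \begin{bmatrix} 1 & y \\ & 1 \end{bmatrix}, \quad
\bbn(y) = \begin{bmatrix} 1 & \\ y & 1 \end{bmatrix}, \quad
\bfm(a) = \begin{bmatrix} a & \\ & {}^ta^{-1} \end{bmatrix}, \quad
\hat{u} = \begin{bmatrix} u & \\ & 1 \end{bmatrix}.
\end{align*}
Let $N$ and $\bar{N}$ be the groups of all $\bn(y)$ and all $\bbn(y)$, and let
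\begin{align*}
\G = \{g \in \GL_2(E) \mid \det g \in F^\times\}, \qquad T = \{\diag(\bar{t},t) \mid t \in E^\times\}.
\end{align*}
Define $\psi_N(\bn(c+r\iota)) = \psi(r)$ for $c \in E$, $r \in F$.
The special Bessel model $\B(\pi)$ realizes $\pi$, by right translation, in functions on $G$ such that
\begin{align*}
\beta(t\,\bn(y) g) = \psi_N(\bn(y))\beta(g), \qquad t \in T.
\end{align*}
If $g \in T\hv^{-i}$, a change of variable gives
\begin{align}
Z(s,\pi(g)\beta) = (qX)^i Z(s,\beta). \label{eq:shift}
\end{align}

For $p \neq 2$, one passes to the coordinates of \cite{O} as follows.
If $E = F(\sqrt{e})$ with $e \in \oo^\times$, use the basis $1,\sqrt{e}$ and conjugate by $\diag(1,2\sqrt{e})$.
If $E$ is split, use the basis of idempotents and conjugate by $\diag(1,\iota)$.
In the latter case the character in \cite{O} is $\psi(2r)$.
This changes nothing, since $\hat{2}$ lies in every $K_n$.

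\subsection{$\theta$-lifts and the Saito-Kurokawa packet}\label{subsec:theta}
Put $(B,\rho,d) = (\mathrm{M}_2(F),\tau,0)$ if $\pi = SK(\tau)$.
If $\pi = SK(\tau^{JL})$, let $B$ be the division quaternion algebra, $\rho = \tau^{JL}$ the Jacquet-Langlands transfer, and $d = 1$.
Let $*$, $\Tr$ and $\nu$ be the main involution, reduced trace and reduced norm of $B$.
The group
\begin{align*}
H = \mathrm{GSO}(B) = (B^\times \times B^\times)/\{(u,u^{-1}) \mid u \in F^\times\}
\end{align*}
acts on $B$ by $h \cdot x = h_1 x h_2^*$, with similitude factor $\mu(h) = \nu(h_1h_2)$.
Let $H^1 = \ker\mu$, and write $\rho(h) = \rho(h_1)$.
The representation $\pi$ is the $\theta$-lift of $\rho \boxtimes \1$ from $H$.
Its parameter is the sum of that of $\tau$ and that of the trivial ($d=0$) or Steinberg ($d=1$) representation of $\GL_2(F)$; see \cite{Sc}, \cite{G-T}.
Hence, if $\ep(s,\tau,\psi) = \ep_\tau X^{n_\tau}$, then
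\begin{align}
L(s,\phi_\pi) = L(s,\tau)L(s,\1_B), \qquad N_\pi = n_\tau + d, \qquad E_\pi = (-1)^d\ep_\tau, \label{eq:param}
\end{align}
where $L(s,\1_B) = \zeta(s+1/2)\zeta(s-1/2)^{1-d}$.

We recall the lift in our coordinates.
Let $Y = \Hom_F(E,B) \simeq B^2$.
For $z \in Y$, the quadratic form $\nu \circ z$ on $E$ is uniquely written as
\begin{align*}
\nu(z(t)) = r_z \Nm t + \tr(c_z t^2), \qquad r_z \in F, \ c_z \in E.
\end{align*}
Put $\langle z,z' \rangle = \tr(c_{z+z'} - c_z - c_{z'})$ and $w_0 = \left[\begin{smallmatrix} & -1 \\ 1 & \end{smallmatrix}\right]$.
The Weil representation $\omega$ of $\{(g,h) \in G \times H \mid \mu(g) = \mu(h)\}$ on $\Ss(Y)$, extended to similitudes as in \cite{R}, is given by the unitary operators
\begin{align}
\begin{split}
\omega(\bn(c+r\iota),1)f(z) &= \psi(rr_z + \tr(cc_z))f(z), \\
\omega(\bfm(a),1)f(z) &= |\det a|^2 f(z \circ a), \\
\omega(w_0,1)f(z) &= \int_Y f(z')\psi(-\langle z,z' \rangle)dz', \\
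\omega(\hat{u},h)f(z) &= |u|^2 f(h_1^* z h_2), \qquad u = \mu(h).
\end{split} \label{eq:Weil}
\end{align}
Since $\rho$ is self-dual, the big $\theta$-lift is the space of coinvariants $\Theta = (\Ss(Y) \otimes \rho)_{H^1}$.
Here $g \in G$ acts by $\omega(g,h_g) \otimes \rho(h_g)$, for any $h_g \in H$ with $\mu(h_g) = \mu(g)$.
By definition $\pi$ is a quotient of $\Theta$.

From now on we assume that $\B(\pi) \neq \{0\}$.
For a character $\chi$ of $N$, the subscript $N,\chi$ indicates the twisted Jacquet module.
We use Waldspurger's multiplicity one theorem \cite{W}: $\dim\Hom_{E^\times}(\rho,\C) \le 1$ for any embedding $E \subset B$.

\begin{lem}\label{lem:theta}
The space $\pi_{N,\psi_N}$ is one-dimensional.
There are an embedding of algebras $z_0: E \to B$ and a nonzero $E^\times$-invariant functional $\ell$ on $\rho$.
The model $\B(\pi)$ is the image of $\Theta$ under the $G$-map which sends $f \otimes v$ to
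\begin{align*}
\beta_{f,v}(g) = \int_{H_0 \backslash H^1} \omega(g,hh_g)f(z_0)\, \ell(\rho(hh_g)v)\, dh,
\end{align*}
where $H_0$ is the image of $\{(t,\bar{t}^{-1}) \mid t \in E^\times\}$ in $H$.
\end{lem}

\begin{proof}
By the first formula of (\ref{eq:Weil}), restriction identifies $\Ss(Y)_{N,\psi_N}$ with $\Ss(Y_0)$, where $Y_0 = \{z \mid \nu \circ z = \Nm\}$.
As $\pi_{N,\psi_N} \neq 0$, the set $Y_0$ is not empty.
This rules out a split $E$ with a division algebra $B$, and in all other cases $E$ embeds in $B$.
By Witt's theorem $Y_0$ is the $H^1$-orbit of $z_0$, and the stabilizer of $z_0$ is $H_0$.
Both groups are unimodular.
So Frobenius reciprocity identifies $\Hom_{E^\times}(\rho,\C)$ with the dual of $\Theta_{N,\psi_N}$, by sending $\ell$ to the functional $f \otimes v \mapsto \beta_{f,v}(1)$.
This dual has dimension at most one, and contains the pullback of the Bessel functional of $\pi$.
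All the assertions follow.
\end{proof}

\subsection{Godement-Jacquet integrals}\label{subsec:GJ}
Write $B = E \oplus Ej$ with $jt = \bar{t}j$ and $j^2 = \varpi^d$.
Then $\OB = \OO \oplus \OO j$ is a maximal order.
For $m$ with $\f m \ge d$, put
\begin{align*}
j_m = \bar{\varrho}^m j^{-1}, \qquad S_m = \OO \oplus \OO j_m.
\end{align*}
As $j_m^2 = \varpi^{\f m - d}$, the lattice $S_m$ is an order, stable under $*$.
The duals of $\OB$ and $S_m$ for the pairing $\Tr(xy^*)$ are $j^{-1}\OB$ and $j_m^{-1}S_m$.
For $\Phi \in \Ss(B)$, let $\Phi^\sharp$ be its Fourier transform for $\psi(\Tr(xy^*))$ and the self-dual measure, and put
\begin{align*}
I(s,\Phi,v) = \int_{B^\times} \Phi(h)\,\ell(\rho(h)v)\,|\nu(h)|^{s+1/2} d^\times h, \qquad v \in \rho.
\end{align*}
Each coefficient of this Laurent series is an integral over a compact set.
We may average $\ell$ over a compact open subgroup under which $\Phi$ and $\Phi^\sharp$ are left invariant, and so replace $\ell(\rho(h)v)$ by a matrix coefficient.
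Also $\rho(h^{-1}) = \rho(h^*)$.
Thus the theory of \cite[\S\S 13, 14]{J-L}, \cite{G-J} says that $I(s,\Phi,v) \in L(s,\tau)\C[X^{\pm 1}]$ and
\begin{align}
\frac{I(1-s,\Phi^\sharp,v)}{L(1-s,\tau)} = (-1)^d\ep_\tau X^{n_\tau} \frac{I(s,\Phi,v)}{L(s,\tau)}. \label{eq:GJ}
\end{align}
Likewise $\int_{B^\times} \Phi(h)|\nu(h)|^{s+1/2}d^\times h$ lies in $L(s,\1_B)\C[X^{\pm 1}]$, and it is a positive multiple of $L(s,\1_B)$ for $\Phi = \Ch(\OB)$.

\begin{prop}\label{prop:GL2}
The number $m = N_\pi/\f$ is an integer, and some $v \in \rho$ satisfies $I(s,\Ch(S_m),v) = L(s,\tau)$.
Moreover $\ell \circ \rho(j) = E_\pi \ell$.
\end{prop}

\begin{proof}
Since $j$ normalizes $E^\times$ and $j^2 \in F^\times$, we have $\ell \circ \rho(j) = \delta\ell$ with $\delta = \pm 1$.
Call an integer $m$ \emph{good} if $k = \f m - d \ge 0$ and $\ell(v) \neq 0$ for some $S_m^\times$-fixed $v$.
For such $m$ and $v$, the quotient $P(X) = I(s,\Ch(S_m),v)/L(s,\tau)$ is a polynomial with constant term $\mathrm{vol}(S_m^\times)\ell(v) \neq 0$.
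As $\Ch(S_m)^\sharp = q^{-k}\Ch(j_m^{-1}S_m)$, equation (\ref{eq:GJ}) reads
\begin{align}
\delta X^k P(X^{-1}) = E_\pi X^{n_\tau}P(X). \label{eq:P}
\end{align}
Hence $\deg P = k - n_\tau$.
It is enough to find a good $m$ with $k = n_\tau$, for then $\f m = N_\pi$, $P$ is constant, and $\delta = E_\pi$.

In the split case, identify $B$ with $\mathrm{M}_2(F)$ so that $E$ is the diagonal and $S_m^\times = \Gamma_0(\p^m)$.
Up to a scalar, $\ell$ is the value at $s = 1/2$ of the Hecke integral divided by $L(s,\tau)$.
The Hecke integral of the newvector of \cite{C} is $L(s,\tau)$, so $m = n_\tau$ is good.

In the nonsplit case, averaging gives an $\OO^\times$-fixed $v$ with $\ell(v) \neq 0$.
Since $S_m^\times = \OO^\times(1+\OO j_m)$ for $k>0$, all large $m$ are good.
Take the least good $m$.
If $k \le 1$, then $S_m = \OB$, so $\tau$ is unramified ($k=0$) or an unramified twist of the Steinberg representation ($k=1$).
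In both cases $k = n_\tau$.
If $k \ge 2$, then $S_m \setminus S_m^\times = \varpi S_{m-1}$.
This set is left invariant under $S_{m-1}^\times$, and $m-1$ is not good, so it contributes nothing to $I(s,\Ch(S_m),v)$.
Therefore $P$ is a constant multiple of $L(s,\tau)^{-1}$.
By (\ref{eq:P}), its leading and constant coefficients agree up to sign.
But $L(s,\tau)^{-1}$ has constant term $1$, and has leading coefficient $\pm q^{-1}$ unless it is constant.
So $\deg P = 0$ and $k = n_\tau$.
\end{proof}

\section{Paramodular groups}\label{sec:PG}

\subsection{Generators}
Let $m \ge 0$, $n = \f m$ and $\lambda = \varrho^m$.
Put
\begin{align*}
\M_m^+ = \begin{bmatrix} \OO & \lambda^{-1}\OO \\ \lambda\OO & \OO \end{bmatrix}, \quad
u_m = \begin{bmatrix} \bar{\lambda}\iota & \\ & \lambda\iota \end{bmatrix}, \quad
\M_m^- = \M_m^+u_m = \begin{bmatrix} \bar{\lambda}\OO\iota & \OO\iota \\ \varpi^n\OO\iota & \lambda\OO\iota \end{bmatrix}.
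\end{align*}
The Atkin-Lehner element $u_m \in G$ normalizes $\M_m^+$, and $u_m^2 = \varpi^n$.
So $\M_m = \M_m^+ \oplus \M_m^-$ is an order.
Define
\begin{align*}
K_n = G \cap \M_m^\times, \qquad \K_m = \G \cap K_n.
\end{align*}
In terms of $R_m = \OO + \varrho^m\End_\oo(\OO) = \OO \oplus \lambda\OO\iota$, the group $K_n$ is the stabilizer of the row lattice $R_m\lambda \oplus R_m$.
The change of coordinates in \ref{subsec:Bv} carries it to the paramodular group of level $\p^n$ in the split case, and to
\begin{align*}
\{g \in \begin{bmatrix} R_m & \varpi^{-m}R_m \\ \varpi^mR_m & R_m \end{bmatrix} \cap \GSp_4(F) \mid \mu(g) \in \oo^\times\}
\end{align*}
in the nonsplit case.
These are the groups of sect.~3 and sect.~4.1 of \cite{O}.
Since $\SL_2(\OO)$ is generated by elementary matrices, $\K_m$ is generated by
\begin{align}
\bn(\lambda^{-1}\OO), \qquad w_m = \bfm(\lambda^{-1})w_0, \qquad \hat{u} \ \ (u \in \oo^\times). \label{eq:gens}
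\end{align}

\begin{lem}\label{lem:gen}
The group $K_n$ is generated by $\K_m$ and $\bn(\oo\iota)$.
If $m \ge 1$, then $K_n = \K_m(K_n \cap K_{n-\f})$.
\end{lem}

\begin{proof}
The subgroup $\Gamma$ generated by $\K_m$ and $\bn(\oo\iota)$ contains $N \cap K_n$ and its $w_m$-conjugate $\bar{N} \cap K_n$.
For $m = 0$ these two groups generate $\Sp_4(\oo)$, and we are done.

Let $m \ge 1$, and write $k \in K_n$ as $k^+ + k^-$ with $k^\pm \in \M_m^\pm$.
Since $\M_m^-\M_m^- \subset \varpi\M_m^+$, the part $k^+$ is a unit of $\M_m^+$.
Multiplying $k$ on the left by an element of $\K_m$, we may assume that $k^+ = \diag(1,t)$ with $t \in \OO^\times$.
Then $k \in K_{n-\f}$, because $\M_m^- \subset \M_{m-1}^-$ and $\mu(k) \in \oo^\times$.
This is the second assertion.

The upper left block of $k$ is now $a = 1 + \bar{\lambda}b\iota$ with $b \in \OO$, a unit of $\OO \oplus \bar{\lambda}\OO\iota$.
By block elimination, every $k' \in K_n$ with upper left block $a$ lies in
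\begin{align*}
(\bar{N} \cap K_n)\,\bfm(a)\diag(1,\mu(k'))\,(N \cap K_n) \subset \Gamma\,\bfm(a)\,\Gamma.
\end{align*}
This applies to $k$, and also to $\bn(\iota)\bbn(\lambda\bar{b}) \in \Gamma$.
Hence $k \in \Gamma$.
\end{proof}

\subsection{Raising and lowering the level}
Let $\beta \in \B_n$.
Invariance under $\bn(\oo\iota)$ forces $\beta(\hat{u}) = 0$ for $u \notin \oo$.
So $Z(s,\beta)$ is a power series in $X$ with constant term $\beta(1)$.

By Lemma \ref{lem:gen}, $K_{n+\f}/(K_{n+\f} \cap K_n) = \K_{m+1}/(\K_{m+1} \cap \K_m)$.
This is the projective line over $\OO/\varrho\OO$, represented by $w_{m+1}$ and the $q^\f$ elements $\bn(c)$, $c \in \varrho^{-m-1}\OO/\varrho^{-m}\OO$.
Therefore
\begin{align*}
e\beta := q^{-\f}\Big(\pi(w_{m+1})\beta + \sum_c \pi(\bn(c))\beta\Big)
\end{align*}
lies in $\B_{n+\f}$.
Now $\psi_N$ is trivial on $\bn(E)$, and $w_{m+1}w_m^{-1} = \diag(\varrho^{-1},\varrho) \in T\hv^{-\f}$.
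So (\ref{eq:shift}) gives
\begin{align}
Z(s,e\beta) = (1+X^\f)Z(s,\beta). \label{eq:e}
\end{align}

Next let $\eta = \diag(\varrho^{-1},\varrho)$ in the split case and $\eta = \hv^{-1}$ in the nonsplit case.
In both cases $\eta \in T\hv^{-1}$, so
\begin{align}
Z(s,\pi(\eta)\beta) = qX Z(s,\beta). \label{eq:eta}
\end{align}
For $n \ge 2$, conjugation by $\eta$ carries $\K_{m-2/\f}$ to $\K_m$ and $\bn(\oo\iota)$ to $\bn(\p^{-1}\iota)$.
By Lemma \ref{lem:gen},
\begin{align}
\pi(\eta)\B_{n-2} = \{\beta \in \B_n \mid \beta \mbox{ is fixed by } \bn(\p^{-1}\iota)\}. \label{eq:imeta}
\end{align}
This also holds for $n = 1$, if we put $\B_{-1} = \{0\}$.
Indeed, $K_1 \cap \Sp_4(F)$ is a maximal parahoric subgroup, hence a maximal proper subgroup, of $\Sp_4(F)$.
So a vector in the right side is fixed by the normal subgroup $\Sp_4(F) \supset N$, and such a Bessel function is zero.

\begin{prop}\label{prop:eta}
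If $n \ge 1$, then $\{\beta \in \B_n \mid \beta(1) = 0\} = \pi(\eta)\B_{n-2}$.
\end{prop}

\begin{proof}
The right side is contained in the left by (\ref{eq:eta}).
Conversely, let $\beta \in \B_n$ with $\beta(1) = 0$.
Since $\pi_{N,\psi_N}$ is one-dimensional, the image of $\beta$ in it is zero.

A vector in a smooth representation of $N \simeq F^3$ is zero if its image in every twisted Jacquet module is zero.
(These modules are the stalks of the associated sheaf on the dual group; see \cite{B-Z}.)
Apply this to the vectors $\pi(\bn(r\iota))\beta - \beta$ with $r \in \p^{-1}$.
By (\ref{eq:imeta}), it suffices to show that $\beta$ has image zero in $\pi_{N,\chi}$ whenever $\chi$ is nontrivial on $\bn(\p^{-1}\iota)$.
This is clear unless $\chi$ is trivial on $N \cap K_n$.
So we may assume that
\begin{align*}
\chi(\bn(c+r\iota)) = \psi(r_0r + \tr(c_0c)), \qquad r_0 \in \oo^\times, \ c_0 \in \lambda\OO.
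\end{align*}
As $\Nm c_0 \in \p$, Hensel's lemma gives $u \in \oo^\times$ with $u^2 - r_0u + \Nm c_0 = 0$.
Put $b = \bar{c}_0/u \in \bar{\lambda}\OO$ and $k = \hat{u}\,\bfm(1+b\iota) \in K_n$.
The coefficient of $\iota$ in $u(1+b\iota)(c+r\iota)(1+\bar{b}\iota)$ is
\begin{align*}
u(1+\Nm b)r + u\tr(\bar{b}c) = r_0r + \tr(c_0c).
\end{align*}
That is, $\chi(\bn(y)) = \psi_N(k\,\bn(y)k^{-1})$.
So $\pi(k)$ induces an isomorphism $\pi_{N,\chi} \to \pi_{N,\psi_N}$.
Since $\pi(k)\beta = \beta$, the image of $\beta$ in $\pi_{N,\chi}$ is zero.
\end{proof}

\section{Local newform}\label{sec:NF}

\subsection{Construction}
Let $m = N_\pi/\f$, which is an integer by Proposition \ref{prop:GL2}, and let $\lambda = \varrho^m$.

\begin{prop}\label{prop:zeta}
\begin{enumerate}[i)]
\item $Z(s,\beta) \in L(s,\phi_\pi)\C[X^{\pm 1}]$ for every $\beta \in \B(\pi)$.
\item There is $\beta^{new} \in \B_{N_\pi}$ with $Z(s,\beta^{new}) = L(s,\phi_\pi)/\zeta_E(s+1/2)$.
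\end{enumerate}
\end{prop}

\begin{proof}
Identify $z \in Y$ with the unique pair $(x,y) \in B^2$ such that $z(t) = tx + \bar{t}y$.
Then $z_0 = (1,0)$ and $z \circ t = (tx,\bar{t}y)$ for $t \in E$.
Expanding $\nu(z(t))$ shows that $r_z = \nu(x) + \nu(y)$, and that $c_z$ is the $E$-component of $xy^* \in E \oplus Ej$.
In particular $\langle z,z' \rangle = \Tr(xy'^* + x'y^*)$.

i) By Lemma \ref{lem:theta} we may assume that $\beta = \beta_{f,v}$.
The last formula of (\ref{eq:Weil}) gives
\begin{align*}
Z(s,\beta_{f,v}) = \int_{H_0 \backslash H} f(h_1^*z_0h_2)\,\ell(\rho(h_1)v)\,|\nu(h_1h_2)|^{s+1/2}dh.
\end{align*}
Here $H_0 \backslash H$ is the quotient of $B^\times \times B^\times$ by the elements $(t,\bar{t}^{-1})$, $t \in E^\times$.
Write $h_1^* = a + j_mb$ with $a,b \in E$.
Then
\begin{align*}
h_1^*z_0h_2 = (ah_2,\ j_mbh_2).
\end{align*}
Since $h_1$ is invertible, no nonzero element of $E$ kills both $a$ and $b$.
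So $a\OO + b\OO$ is generated by an element of $E^\times$.
Replacing $h_1$ by $th_1$ multiplies $a$ and $b$ by $\bar{t}$.
Let $S' \subset B$ be the compact open set of $h_1$ for which $a\OO + b\OO = \OO$.
Then each $E^\times$-orbit in $B^\times \times B^\times$ meets $S' \times B^\times$ in exactly one $\OO^\times$-orbit.
Hence, up to a positive constant,
\begin{align}
Z(s,\beta_{f,v}) = \int_{B^\times}\int_{B^\times} \Phi_f(h_1,h_2)\,\ell(\rho(h_1)v)\,|\nu(h_1h_2)|^{s+1/2}d^\times h_1 d^\times h_2, \label{eq:unfold}
\end{align}
where
\begin{align*}
\Phi_f(h_1,h_2) = \Ch(S')(h_1)\,f(ah_2,j_mbh_2).
\end{align*}
For $h_1 \in S'$ and any left $\OO$-lattice $L \subset B$, we have
\begin{align}
ah_2, bh_2 \in L \iff h_2 \in L. \label{eq:prim}
\end{align}
So the locally constant function $\Phi_f$ on $B \times B$ has compact support, and lies in $\Ss(B) \otimes \Ss(B)$.
Thus (\ref{eq:unfold}) is a finite sum of products of the two integrals of \ref{subsec:GJ}, and i) follows from (\ref{eq:param}).

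ii) Take $v$ as in Proposition \ref{prop:GL2}, and
\begin{align*}
f = \Ch(\Lambda), \qquad \Lambda = \OB \oplus j_m\OB.
\end{align*}
We check that $\beta_{f,v}$ is fixed by the generators of $K_{N_\pi}$ given by (\ref{eq:gens}) and Lemma \ref{lem:gen}.
\begin{itemize}
\item For $z = (x,y) \in \Lambda$ we have $r_z \in \oo$.
Also $xy^* \in \OB j_m = \lambda\OO \oplus \OO j_m$, so $c_z \in \lambda\OO$.
Hence $\bn(\lambda^{-1}\OO \oplus \oo\iota)$ fixes $f$.
\item Since $j_m\OB = \bar{\lambda}j^{-1}\OB$, the dual lattice of $\Lambda$ is $\lambda^{-1}\OB \oplus j^{-1}\OB = \Lambda \circ \lambda^{-1}$.
Hence $w_m = \bfm(\lambda^{-1})w_0$ multiplies $f$ by a positive constant, which is $1$ by unitarity.
\item For $u \in \oo^\times$, take $h = (1,t)$ with $t \in \OO^\times$ and $\Nm t = u$.
Since $\Lambda$ is a right $\OB$-module, $\omega(\hat{u},h) \otimes \rho(h)$ fixes $f \otimes v$.
\end{itemize}
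Thus $\beta_{f,v} \in \B_{N_\pi}$.
By (\ref{eq:prim}), $\Phi_f = \Ch(S') \otimes \Ch(\OB)$.
The set $S_m \cap B^\times$ is the disjoint union of the sets $t(S' \cap B^\times)$ for $t \in (\OO \cap E^\times)/\OO^\times$.
Therefore
\begin{align*}
\zeta_E(s+1/2)\,I(s,\Ch(S'),v) = I(s,\Ch(S_m),v) = L(s,\tau).
\end{align*}
So (\ref{eq:unfold}) is a positive multiple of $L(s,\tau)L(s,\1_B)/\zeta_E(s+1/2)$, and a multiple of $\beta_{f,v}$ is the required vector.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:zeta} ii), $\beta^{new}(1) = 1$.
So there is a least $n_0$ with $\B_{n_0} \neq \{0\}$, and $n_0 \le N_\pi$.
It suffices to show that $n_0 = N_\pi$ and $\dim\B_{n_0} = 1$.

If $n_0 = 0$, then $\pi$ is spherical, since $K_0 = \GSp_4(\oo)$.
Its spherical vector is unique up to scalars and its parameter is unramified, so both claims hold.

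Let $n_0 \ge 1$.
By Proposition \ref{prop:eta}, evaluation at $1$ is injective on $\B_{n_0}$.
Hence $\B_{n_0} = \C\beta_0$ with $\beta_0(1) = 1$.
By (\ref{eq:e}), $(e^i\beta_0)(1) = 1$ for all $i \ge 0$.
So the same proposition gives
\begin{align}
\B_n = \C e^i\beta_0 \oplus \pi(\eta)\B_{n-2}, \qquad n = n_0 + \f i, \ i \ge 1. \label{eq:old}
\end{align}
By (\ref{eq:e}), (\ref{eq:eta}) and induction on $n$, every $\beta \in \B_n$ satisfies
\begin{align*}
Z(s,\beta) = P(X)Z(s,\beta_0), \qquad P \in \C[X], \quad X^{n-n_0}P(X^{-1}) = P(X).
\end{align*}
Take $n = N_\pi$ and $\beta = \beta^{new}$.
Then $P(0) = 1$.
So $P$ has degree $N_\pi - n_0$, and its set of roots is stable under inversion.
On the other hand,
\begin{align*}
\zeta_E(s+1/2)^{-1} = P(X) \cdot \frac{Z(s,\beta_0)}{L(s,\phi_\pi)},
\end{align*}
and the last factor lies in $\C[X^{\pm 1}]$ by Proposition \ref{prop:zeta} i).
Thus every root of $P$ is $q$ or $-q$.
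No nonempty subset of $\{\pm q\}$ is stable under inversion, so $P$ is constant and $n_0 = N_\pi$.
\end{proof}

The decomposition (\ref{eq:old}) now holds for $n_0 = 0$ as well, with $\beta_0 = \beta^{new}$, and it describes the oldforms.
For every multiple $n \ge N_\pi$ of $\f$,
\begin{align*}
\dim\B_n = \lfloor (n-N_\pi)/2 \rfloor + 1.
\end{align*}
In the nonsplit case this is $\dim\B_{2(M_\pi+k)} = k+1$, where sect.~6 of \cite{O} has $\lfloor k/2 \rfloor + 1$.
The difference arises because translation by $\hv^{-1}$ already maps $\B_n$ into $\B_{n+2}$.

\section{Local functional equation}\label{sec:Lep}

For a Schwartz function $\vp$ on the rows $E^2$, Piatetski-Shapiro's integral \cite{PS} is
\begin{align*}
Z(s,\beta,\vp) = \int_{\bn(E) \backslash \G} \beta(g)\vp((0,1)g)|\det g|^{s+1/2}dg.
\end{align*}
These integrals span $L(s,\pi)\C[X^{\pm 1}]$, where $L(s,\pi)^{-1}$ is a polynomial in $X$ with constant term $1$.
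Let $\beta^\imath(g) = \beta(\bfm(\iota)g)$, and let $\vp^\sharp$ be the Fourier transform for $\psi(\tr(w_1w_2' - w_2w_1'))$.
The functional equation of \cite{PS}, normalized as in \cite{O}, defines a monomial $\ep(s,\pi,\psi)$ in $X$ by
\begin{align}
\frac{Z(1-s,\beta^\imath,\vp^\sharp)}{L(1-s,\pi)} = \ep(s,\pi,\psi)\frac{Z(s,\beta,\vp)}{L(s,\pi)}. \label{eq:PSFE}
\end{align}
Let $m = M_\pi$ and $\lambda = \varrho^m$.
We use the Iwasawa decomposition of $\G$ to normalize $dg$, giving $\K_m$ volume one, so that
\begin{align}
Z(s,\beta,\vp) = \int_{\K_m} Z(s,\pi(k)\beta)\int_{E^\times}\vp((0,t)k)|\Nm t|^{s+1/2}d^\times t\,dk. \label{eq:iwasawa}
\end{align}
The function $\vp_m = \Ch(\lambda\OO \oplus \OO)$ is $\K_m$-invariant.
Hence $Z(s,\beta,\vp_m) = \zeta_E(s+1/2)Z(s,\beta)$ for $\beta \in \B_{N_\pi}$, which is the equivalence mentioned in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:Lep}]
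The element $h_j = (j,(j^*)^{-1}) \in H^1$ has order two and normalizes $H_0$, and $z_0 \circ \iota = h_j \cdot z_0$.
Substitute $h_jh$ for $h$ in the integral of Lemma \ref{lem:theta}.
Since $\ell \circ \rho(j) = E_\pi\ell$, we obtain $\beta^\imath = E_\pi\beta$ for all $\beta \in \B(\pi)$.
The element $u_m \in T\,\bfm(\iota)$ normalizes $K_{N_\pi}$, so it acts on the line $\B_{N_\pi}$ by the scalar $\beta^{new}(u_m) = E_\pi$.

Since $\vp_m^\sharp(w) = q^{-N_\pi}\vp_m(\lambda w)$, formulas (\ref{eq:main}) and (\ref{eq:iwasawa}) give
\begin{align*}
Z(s,\beta^{new},\vp_m) &= L(s,\phi_\pi), \\
Z(1-s,(\beta^{new})^\imath,\vp_m^\sharp) &= E_\pi X^{N_\pi}L(1-s,\phi_\pi).
\end{align*}
By the first identity, $D(X) = L(s,\phi_\pi)/L(s,\pi)$ is a polynomial with $D(0) = 1$.
By (\ref{eq:iwasawa}) and Proposition \ref{prop:zeta} i), every $Z(s,\beta,\vp)$ lies in $\zeta_E(s+1/2)L(s,\phi_\pi)\C[X^{\pm 1}]$.
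So $D$ divides $\zeta_E(s+1/2)^{-1}$, and its roots lie in $\{\pm q\}$.
Now (\ref{eq:PSFE}) reads
\begin{align*}
E_\pi X^{N_\pi}D(X^{-1}) = \ep(s,\pi,\psi)D(X).
\end{align*}
The set of roots of $D$ is therefore stable under inversion, and so it is empty.
Hence $D = 1$ and $\ep(s,\pi,\psi) = E_\pi X^{N_\pi}$.
\end{proof}

\end{document}
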